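# Unsplit covering families of rational curves need not be extremal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonavero, Casagrande and Druel asked in 2005 whether every covering quasi-unsplit family of rational curves spans an extremal ray of the Mori cone. They proved this in dimension at most four. We show that it fails for unsplit families on smooth projective varieties of every dimension at least five. It also fails on a Fano eightfold of Picard number three, on Fano manifolds of every index, and for covering families of lines.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a smooth projective variety of dimension $n$. A *family of rational curves* is an irreducible component $V$ of $\mathrm{RatCurves}^n(X)$ [Ko, II.2]. It is *unsplit* if it is proper, and *covering* if its curves cover $X$. It is *quasi-unsplit* if every component of every limit cycle of its curves is numerically proportional to the class $[V]$.

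Two points are $V$-*equivalent* if they are joined by a chain of $V$-curves and their limits. We write $f_V$ for the dimension of a general equivalence class. A *geometric quotient* for $V$ is a morphism onto a normal projective variety whose fibres are the equivalence classes.

Every elementary Mori contraction of fibre type yields a quasi-unsplit family whose cycles cover $X$. Bonavero, Casagrande and Druel asked about the converse.

> **Question** [BCD, §1; NO, Introduction]. If $V$ is covering and quasi-unsplit, is $\mathbb R_{\ge0}[V]$ an extremal ray of $\overline{NE}(X)$?

### Previous results

The answer is known to be positive in the following cases.

* $f_V\ge n-3$, and in particular $n\le4$; or $X$ is toric [BCD, Theorems 1 and 3].
* The curves have degree one for an ample line bundle and $-K_X\cdot V\ge (n-1)/2$ (Novelli–Occhetta [NO]). This improves the bound $(n+2)/2$ of Beltrametti–Sommese–Wiśniewski [BSW].
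* $V$ is unsplit and all its curves are free. See Watanabe [W, §2], following Demailly–Peternell–Schneider, Solá Conde–Wiśniewski and Kanemitsu.

To my knowledge, the question was open for smooth varieties in every dimension $n\ge5$.

### New results

**Theorem A.** *Let $d\ge2$ and $g\ge1$ be integers with $dg$ even. There is a smooth projective variety $X$ of dimension $(g+2)d-1$ with an unsplit covering family $V$ such that $-K_X\cdot V=d$, $f_V=d-1$, and $\mathbb R_{\ge0}[V]$ is not extremal. If $g=4$, then $X$ has a projective embedding in which the $V$-curves are lines.*

The case $(d,g)=(2,1)$ is a fivefold with $f_V=n-4$. So neither of the bounds $n\le4$ and $f_V\ge n-3$ of [BCD] can be improved in general.

For $g=4$ we obtain non-extremal covering families of lines of anticanonical degree $(n+1)/6$. So a lower bound on the degree that is linear in $n$, as in [BSW] and [NO], is necessary.

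**Theorem B.** *For every $k\ge2$ there is a Fano manifold $X$ of dimension $k^2+6k-8$, Picard number $3$, and index and pseudoindex $k-1$, with an unsplit covering family $V$ such that*
$$[V]=[z_1]+[z_2].$$
*Here $z_1,z_2$ are disjoint smooth rational curves whose classes are not proportional. For $k=2$, $X$ is a Fano eightfold.*

None of these families has a geometric quotient. In each example a positive multiple of $[V]$ is a sum of curves not all proportional to $[V]$. A morphism to a projective variety that contracts $V$ must contract those curves. But every curve in an equivalence class is proportional to $[V]$ [BCD, Remark 1].

We also record a positive result. Following [W], the *free index* $\tau_X$ of a Fano manifold is the least anticanonical degree of a non-free rational curve, or $\infty$ if there is none.

**Proposition C.** *Let $V$ be a dominating quasi-unsplit family on a Fano $n$-fold $X$. If $f_V+\tau_X\ge n-3$, then $\mathbb R_{\ge0}[V]$ is extremal. This always applies when $n\le5$.*

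A counterexample $X$ gives counterexamples $X\times\mathbb P^j$. Hence:

**Corollary.** *The Question has a positive answer for all smooth projective $n$-folds if and only if $n\le4$. For Fano $n$-folds, the answer is positive when $n\le5$ and negative when $n\ge8$.*

I do not settle the case of Fano manifolds of dimension $6$ or $7$.

### The idea

In Watanabe's analysis of fourfolds [W], the failure of equidimensionality takes the form of a $\mathbb P^1$-fibration with a jumping fibre $\mathbb P^2$, whose normal bundle is $\Omega_{\mathbb P^2}(1)$ and whose lines are non-free. This is Kachi's fibre [Ka]; see also [BCD, Example 2]. Its local model is
$$\{w_1y_1+w_2y_2+w_3y_3=0\}\subset\mathbb A^3\times\mathbb P^2 .$$

We place such fibres along a curve $C$ with negative normal bundle in a base $Y$. The result is $\mathbb P(\mathcal E)$ for a sheaf $\mathcal E$ that is not locally free, of the kind studied in [BW]. Every summand of $\mathcal E|_C$ then has degree strictly greater than the slope $(c_1(\mathcal E)\cdot C)/\operatorname{rk}\mathcal E$, which is impossible for a vector bundle. This surplus allows $\mathbb P(\mathcal E)$ to be projective even when $Y$, as in Hironaka's examples, carries a numerically trivial effective $1$-cycle. Lifting that cycle decomposes the class of a line in a fibre.

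Throughout, $\mathbb P(\mathcal E)=\operatorname{Proj}\operatorname{Sym}\mathcal E$. We omit pull-back symbols for divisor classes, and fibres carry their reduced structure.

## 2. A criterion for unsplitness

**Lemma 1.** *Let $\psi:X\to Y_0$ be a morphism of projective varieties, with $X$ smooth. Let $f\in N_1(X)$ and $\xi\in\operatorname{Pic}X$ satisfy $\psi_*f=0$ and $\xi\cdot f=1$. Assume:*

1. *A general point of $X$ lies on a rational curve of class $f$.*
2. *For every fibre $\Phi$ of $\psi$ there is $D\in\operatorname{Pic}X$ with $D\cdot f=0$, such that $D|_\Phi$ is nef and $\xi\cdot C>0$ for every curve $C\subset\Phi$ with $D\cdot C=0$.*

*Then $X$ has an unsplit covering family of class $f$.*

*Proof.* Let $\Gamma$ be a connected effective $1$-cycle of class $f$. It is contracted by $\psi$, so it lies in one fibre $\Phi$. Take $D$ as in (2). Since $D|_\Phi$ is nef and $D\cdot\Gamma=0$, every component of $\Gamma$ has $D$-degree zero, and hence positive $\xi$-degree. As $\xi\cdot\Gamma=1$, the cycle is irreducible and reduced.

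There are finitely many families of class $f$, so by (1) one of them dominates $X$. Limits of its curves in the Chow variety are connected cycles with rational components [Ko, II.2]. We have just shown that these limits are integral. The family is therefore proper, and so it is covering. ∎

## 3. Proof of Theorem A

Put
$$a=dg/2,\qquad m=2a+d-1\ge3,\qquad n=m+d=(g+2)d-1.$$

### 3.1. A non-projective base

Let $Y^+$ be the blow-up of $\mathbb P^{m+1}$, with coordinates $T_1,\dots,T_{m+2}$, at the first four coordinate points. Let $h$ be the hyperplane class and $E_1,\dots,E_4$ the exceptional divisors. Let $\ell_{ij}$, for $1\le i<j\le4$, be the strict transforms of the lines joining the four points.

The class $H=2h-\sum E_i$ is globally generated. It defines a toric contraction $Y^+\to Y_0$ onto a normal projective variety, and $H$ is the pull-back of an ample class $H_0$. The torus-invariant curves of $H$-degree zero are exactly the six $\ell_{ij}$. Let $o_{ij}\in Y_0$ be their images.

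The section $T_iT_j$ of $H$ is nonzero exactly on the union of the two toric charts with coordinates
$$\bigl(T_j/T_i,\ (T_l/T_j)_{l\ne i,j}\bigr)\qquad\text{and}\qquad\bigl(T_i/T_j,\ (T_l/T_i)_{l\ne i,j}\bigr).$$
This union is the total space of $\mathcal O_{\mathbb P^1}(-1)^{\oplus m}$, with zero section $\ell_{ij}$. It is the preimage of an affine neighbourhood $U^0_{ij}$ of $o_{ij}$, on which $H_0$ is trivial. The variety $U^0_{ij}$ is the cone over the Segre variety $\mathbb P^1\times\mathbb P^{m-1}$.

The contraction is an isomorphism away from the six points $o_{ij}$. Indeed, the set of points with positive-dimensional fibre is closed and torus-invariant, so each of its components contains a fixed point. The fibre over that point contains an invariant curve, so the point is some $o_{ij}$. The local description shows that $o_{ij}$ is isolated in this set.

Call the pairs $13,14,23,24$ *mixed*. For each mixed pair, replace the above resolution of $U^0_{ij}$ by the other small resolution, the total space of $\mathcal O_{\mathbb P^{m-1}}(-1)^{\oplus2}$. We obtain a smooth complete variety $Y$ of dimension $m+1$ and a proper birational morphism $p:Y\to Y_0$.

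Set $U_{ij}=p^{-1}(U^0_{ij})$ and $Z_{ij}=p^{-1}(o_{ij})$. Thus $Z_{12}\cong Z_{34}\cong\mathbb P^1$, and $Z_{ij}\cong\mathbb P^{m-1}$ for mixed $ij$. Let $C_{ij}$ be a line in $Z_{ij}$. Since $U_{ij}$ is a vector bundle over $Z_{ij}$, every line bundle $M$ on $Y$ satisfies
$$M|_{U_{ij}}\cong\mathcal O(M\cdot C_{ij}).\tag{1}$$

The varieties $Y$ and $Y^+$ agree in codimension one, so $\operatorname{Pic}Y=\operatorname{Pic}Y^+$. The flips exchange $\mathcal O(1)$ and $\mathcal O(-1)$. Hence $M\cdot C_{ij}=-M\cdot\ell_{ij}$ for mixed $ij$, and $M\cdot C_{ij}=M\cdot\ell_{ij}$ otherwise. From $\ell_{12}+\ell_{34}\equiv\ell_{13}+\ell_{24}$ we get
$$C_{12}+C_{34}+C_{13}+C_{24}\equiv0\quad\text{on }Y.\tag{2}$$
With $N=E_1+E_2-h$, the intersection numbers are:

| | $C_{12}$ | $C_{34}$ | $C_{ij}$, $ij$ mixed |
|---|---|---|---|
| $h$ | $1$ | $1$ | $-1$ |
| $N$ | $1$ | $-1$ | $0$ |

### 3.2. Two split bundles

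**Lemma 2.** *There are direct sums of line bundles $\mathcal A,\mathcal B$ on $Y$, and vector bundles $\mathcal G_{ij}$ on $U_{ij}$, such that*
$$\mathcal A|_{U_{ij}}\cong\mathcal A_{ij}\oplus\mathcal G_{ij},\qquad \mathcal B|_{U_{ij}}\cong\mathcal B_{ij}\oplus\mathcal G_{ij},$$
*where*
$$(\mathcal A_{ij},\mathcal B_{ij})=\begin{cases}\bigl(\mathcal O(g+1)^{\oplus a},\ \mathcal O(g)^{\oplus(a+d)}\bigr)& ij=12,\\ \bigl(\mathcal O(1)^{\oplus a},\ \mathcal O^{\oplus(a+d)}\bigr)& ij=34,\\ \bigl(0,\ \mathcal O^{\oplus d}\bigr)& ij\text{ mixed.}\end{cases}$$

*Proof.* Since $gd=2a$, the Laurent polynomials
$$q^g(a+d-aq)-(d-1)-q^a\qquad\text{and}\qquad(a+d-aq)-(d-1)-q^{-a}$$
vanish at $q=1$ together with their first derivatives. Write them as $(1-q)^2R_1(q)$ and $(1-q)^2R_2(q)$, with $R_1,R_2\in\mathbb Z[q^{\pm1}]$. In the group ring $\mathbb Z[\operatorname{Pic}Y]$ put $q_i=[E_i]$ and
$$\chi=(d-1)+[aN]+(1-q_1)(1-q_2)R_1(q_1)+(1-q_3)(1-q_4)R_2(q_3).$$

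Apply the ring homomorphism $[M]\mapsto q^{M\cdot C_{ij}}$. It sends $q_l$ to $1$ whenever $l\notin\{i,j\}$. The image of $\chi$ is therefore $q^g(a+d-aq)$ for $ij=12$, it is $a+d-aq$ for $ij=34$, and it is $d$ for mixed $ij$.

Let $\mathcal B$ be the direct sum of the positive terms of $\chi$, and $\mathcal A$ the direct sum of the negative terms, with multiplicities. The claim follows from (1). ∎

On $U_{12}$ and $U_{34}$, the fibre coordinates $w_1,\dots,w_m$ are sections of $\mathcal O(-1)$. The matrix
$$\mu=(w_{\alpha+\beta-1})_{1\le\beta\le a+d,\ 1\le\alpha\le a}$$
thus defines a map $\mathcal A_{ij}\to\mathcal B_{ij}$. The largest index that occurs is $2a+d-1=m$. For mixed $ij$ let $\mu=0$. In all six cases put
$$\theta_{ij}=\mu\oplus\mathrm{id}_{\mathcal G_{ij}}:\mathcal A|_{U_{ij}}\to\mathcal B|_{U_{ij}}.$$

### 3.3. The variety $X$

Let $\mathcal F=p_*\mathcal Hom(\mathcal A,\mathcal B)$, and let $\mathfrak m\subset\mathcal O_{Y_0}$ be the ideal of the six points $o_{ij}$. Choose $\nu$ so large that $(\mathfrak m^2\mathcal F)(\nu H_0)$ is globally generated and has vanishing $H^1$. Let
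$$\Theta\subset H^0(Y_0,\mathcal F(\nu H_0))=\operatorname{Hom}(\mathcal A(-\nu H),\mathcal B)$$
be the set of sections congruent to $\theta_{ij}$ modulo $\mathfrak m^2\mathcal F$ at every $o_{ij}$.

By the vanishing of $H^1$, the set $\Theta$ is a nonempty affine space. By global generation, evaluation maps $\Theta$ onto the fibre of $\mathcal Hom(\mathcal A(-\nu H),\mathcal B)$ at each point of $Y'=Y\setminus\bigcup Z_{ij}$.

Choose a general $\theta\in\Theta$ and define
$$\mathcal E=\operatorname{coker}\theta,\qquad \pi:X=\mathbb P(\mathcal E)\to Y,\qquad \psi=p\circ\pi,\qquad \xi=\mathcal O_{\mathbb P(\mathcal E)}(1).$$
Since $\operatorname{rk}\mathcal B-\operatorname{rk}\mathcal A=d$, every fibre of $\pi$ is a projective space of dimension at least $d-1$.

**Lemma 3.** *$X$ is a smooth connected complete variety of dimension $n$, and the general fibre of $\pi$ is $\mathbb P^{d-1}$. The group $\operatorname{Pic}X$ is generated by $\xi$ and $\pi^*\operatorname{Pic}Y$. The fibres $\Phi_{ij}=\psi^{-1}(o_{ij})$ are as follows, with $\pi$ the first projection.*

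| $ij$ | $\Phi_{ij}$ | restriction of $\xi$ |
|---|---|---|
| $12$ | $\mathbb P^1\times\mathbb P^{a+d-1}$ | $\mathcal O(g,1)$ |
| $34$ | $\mathbb P^1\times\mathbb P^{a+d-1}$ | $\mathcal O(0,1)$ |
| mixed | $\mathbb P^{m-1}\times\mathbb P^{d-1}$ | $\mathcal O(0,1)$ |

*Proof.* **Over $Y'$.** The scheme $X\subset\mathbb P(\mathcal B)$ is the zero scheme of the section of $\mathcal A^\vee(\nu H)\otimes\mathcal O_{\mathbb P(\mathcal B)}(1)$ induced by $\theta$. By the surjectivity of evaluation, the universal zero scheme in $\Theta\times\mathbb P(\mathcal B|_{Y'})$ is an affine bundle over $\mathbb P(\mathcal B|_{Y'})$, of codimension $\operatorname{rk}\mathcal A$. Generic smoothness shows that $\pi^{-1}(Y')$ is smooth of pure dimension $\dim Y+d-1=n$.

The same surjectivity shows that the locus in $Y'$ where $\theta$ has a kernel of dimension $c\ge1$ is empty or has codimension $c(d+c)$. Its preimage in $X$ has dimension at most $n-c(d+c-1)\le n-2$.

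**Near $Z_{ij}$.** Let $I$ be the ideal of $Z_{ij}$. Then $\theta\equiv\theta_{ij}$ modulo $I^2$. In particular, the block $\mathcal G_{ij}\to\mathcal G_{ij}$ of $\theta$ is invertible near $Z_{ij}$. As $p$ is proper, it is invertible on the preimage of a neighbourhood of $o_{ij}$. Eliminating this block gives there a presentation
$$\mathcal A_{ij}\xrightarrow{\ \mu'\ }\mathcal B_{ij}\to\mathcal E\to0,\qquad \mu'\equiv\mu\pmod{I^2}.\tag{3}$$
Thus $\mathcal E|_{Z_{ij}}=\mathcal B_{ij}|_{Z_{ij}}$, which proves the table.

For mixed $ij$, the sheaf $\mathcal E$ is free of rank $d$ near $Z_{ij}$. So $X$ is smooth of dimension $n$ along $\Phi_{ij}$.

For $ij=12$ or $34$, the presentation (3) defines $X$ by $a$ equations in a $\mathbb P^{a+d-1}$-bundle. At a point of $\Phi_{ij}$ with fibre coordinates $[y_1:\dots:y_{a+d}]$, their differentials are
$$\sum_\beta y_\beta\,dw_{\alpha+\beta-1},\qquad \alpha=1,\dots,a.$$
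Let $\beta_0$ be minimal with $y_{\beta_0}\ne0$. The $\alpha$-th form begins with a nonzero multiple of $dw_{\alpha+\beta_0-1}$, so the forms are independent. Hence $X$ is smooth along $\Phi_{ij}$, of dimension $(m+1)+(a+d-1)-a=n$.

**Conclusion.** The map $\pi$ is proper and surjective with connected fibres, so $X$ is connected. The subvarieties $\Phi_{12}$ and $\Phi_{34}$ have codimension $a+d-1\ge2$. Thus, outside a closed subset of codimension at least two, $X$ is the projectivization of a rank $d$ vector bundle on an open subset of the smooth variety $Y$. This gives the generators of $\operatorname{Pic}X$. ∎

### 3.4. Projectivity

Let
$$L=4\xi-gh-2gN.$$
By the two tables, $L$ restricts to $\mathcal O(g,4)$ on each of the six fibres $\Phi_{ij}$. Every other fibre of $\psi$ is a projective space, on which $L$ is $\mathcal O(4)$.

A line bundle that is ample on every fibre of a proper morphism is relatively ample [EGA, III.4.7.1]. Since $Y_0$ is projective, $L+bH$ is ample for $b\gg0$. So $X$ is projective.

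### 3.5. The family

By Lemma 3, all lines in fibres of $\pi$ have the same class $f$. It is determined by $\xi\cdot f=1$ and $\pi_*f=0$.

Apply Lemma 1 with $D=h$ on $\Phi_{12}$ and $\Phi_{34}$, with $D=-h$ on the mixed $\Phi_{ij}$, and with $D=0$ on all other fibres. We obtain an unsplit covering family $V$ of class $f$. Its general members are the lines in the general fibres $\mathbb P^{d-1}$. Therefore $-K_X\cdot V=d$ and $f_V=d-1$.

Let $\gamma_{ij}=C_{ij}\times\{\mathrm{pt}\}\subset\Phi_{ij}$. By (2), the cycle $\gamma_{12}+\gamma_{34}+\gamma_{13}+\gamma_{24}$ has degree zero on $\pi^*\operatorname{Pic}Y$. By Lemma 3, its $\xi$-degree is $g$. Hence
$$g\,[V]=[\gamma_{12}]+[\gamma_{34}]+[\gamma_{13}]+[\gamma_{24}].$$
Since $h\cdot\gamma_{12}=1$ and $h\cdot V=0$, the ray $\mathbb R_{\ge0}[V]$ is not extremal.

### 3.6. Lines

Let $g=4$ and put $L'=\xi-h-2N$. By (3), near each $Z_{ij}$ the sheaf $\mathcal E(-h-2N)$ is a quotient of a direct sum of copies of $\mathcal O(1)$. Moreover, $U_{ij}$ is a closed subvariety of $U^0_{ij}\times Z_{ij}$, and $\mathcal O(1)$ is pulled back from the second factor.

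So over a neighbourhood $U$ of $o_{ij}$, the variety $X$ embeds in some $U\times Z_{ij}\times\mathbb P^e$, with $L'$ the restriction of $\mathcal O(1,1)$. Away from the six points, $p$ is an isomorphism and $L'$ is a tautological bundle. Thus $L'$ is $\psi$-very ample, since this property is local on $Y_0$.

It follows that $L'+bH$ is very ample for $b\gg0$ [EGA, II.4.4]. Its degree on $f$ is one. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

The fibres will now be the Grassmannians of $k$-planes $\Lambda\subset\mathbb C^{2k}$ satisfying $v\in\Lambda\subset\ker\varphi$, for a vector $v$ and a covector $\varphi$. They jump when $v$ or $\varphi$ vanishes. For $k=2$, the vanishing of exactly one of them again makes $\mathbb P^1$ jump to $\mathbb P^2$.

### 4.1. Construction

Put $r=2k-1$ and $m=4k-4$, so that $m\ge r\ge3$. Let $W=\mathbb Ce_0\oplus W'$, where $W'$ has basis $e_1,\dots,e_r$. Write elements of $\bigwedge^kW$ as
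$$\omega=y+e_0\wedge y',\qquad y\in\textstyle\bigwedge^kW',\quad y'\in\bigwedge^{k-1}W'.$$
If $\omega\neq0$ is decomposable, with associated $k$-plane $\Lambda$, then
$$y=0\iff e_0\in\Lambda,\qquad\qquad y'=0\iff\Lambda\subset W'.\tag{4}$$

Let $b=(x,u,s,t)$ be coordinates on $\mathbb C^m\times\mathbb C^m\times\mathbb C\times\mathbb C$. Let $G=\mathbb G_m^3$, let $D_1,D_2,\eta$ be a basis of its character group, and put $H=D_1+D_2$. Let $G$ act on $\mathbb C^{2m+2}\times\bigwedge^kW$ with the following weights.

| block | $x$ | $u$ | $w=(s,t)$ | $y$ | $y'$ |
|---|---|---|---|---|---|
| weight | $D_1$ | $D_2$ | $H$ | $\eta$ | $\eta+D_2$ |

We take the GIT quotient for the character
$$L=2H+D_2+2\eta.$$
A point is semistable exactly when $L$ lies in the cone spanned by the weights of its nonzero blocks [CLS, Chapter 14]. The nonnegative expressions of $L$ in these weights are
$$L=(2-\varepsilon)D_1+(3-\varepsilon-\lambda)D_2+\varepsilon H+(2-\lambda)\eta+\lambda(\eta+D_2),$$
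where $0\le\varepsilon,\lambda\le2$ and $\varepsilon+\lambda\le3$. These inequalities define a pentagon. Its vertices show that a point is semistable exactly when all three blocks in one of the triples
$$\{x,u,y\},\quad\{x,u,y'\},\quad\{w,u,y\},\quad\{w,x,y'\},\quad\{w,y,y'\}\tag{5}$$
are nonzero.

The weights in each triple form a $\mathbb Z$-basis. So $G$ acts freely on the semistable locus $\Omega$, and $\Omega\to\Omega/G$ is a principal bundle. There are no nonconstant invariant polynomials, so $\Omega/G$ is projective. Characters define line bundles on it, which we denote by the same letters, and $L$ is ample.

Choose general forms $c_0(x,u)$ of bidegree $(1,1)$ and $c_1(x,u),\dots,c_r(x,u)$ of bidegree $(1,2)$. Define
$$v(b)=se_0+\sum_{i=1}^rx_ie_i,\qquad \varphi(b)=(t+c_0)e_0^*+\sum_{i=1}^r(su_i+c_i)e_i^*,$$
and
$$\widehat X=\{(b,\omega)\in\Omega:\ \omega\text{ is decomposable and }v(b)\in\Lambda\subset\ker\varphi(b)\}.$$

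This closed subset of $\Omega$ is $G$-invariant. Indeed, given $(\lambda_1,\lambda_2,\lambda_3)\in G$, let $\gamma\in GL(W)$ act by $\lambda_1$ on $W'$ and by $\lambda_1\lambda_2$ on $e_0$. Then $(v,\Lambda,\varphi)$ is sent to $(\gamma v,\ \gamma\Lambda,\ (\lambda_1\lambda_2)^2\varphi\gamma^{-1})$.

Put $X=\widehat X/G$. It is projective, and $L$ is ample on it.

**Lemma 4.** *Let $\omega\ne0$ be decomposable, with $v(b)\in\Lambda\subset\ker\varphi(b)$. Then $(b,\omega)\in\widehat X$ if and only if one of the following holds:*

* (I) *$x\ne0$ and $u\ne0$;*
* (II) *$u=0$, $t=0$, $x\ne0$, $s\ne0$;*
* (III) *$x=0$, $s=0$, $u\ne0$, $t\ne0$.*

*Proof.* In case (I) the point is semistable by (5).

Suppose $u=0$, so that $\varphi=te_0^*$. By (5), semistability means that $w\ne0$, $y'\ne0$, and $x$ or $y$ is nonzero. By (4), $y'\ne0$ forces $t=0$, and so $s\ne0$. If $x=0$, then $v=se_0\in\Lambda$ gives $y=0$, a contradiction. So (II) holds. Conversely, in case (II) we have $v\notin W'$. Hence $y'\ne0$ and the point is semistable.

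Suppose $x=0$ and $u\ne0$, so that $v=se_0$. Semistability means that $w\ne0$ and $y\ne0$. By (4) this forces $s=0$, and so $t\neq0$. Conversely, in case (III) we have $\varphi(e_0)=t\ne0$. Hence $y\ne0$ and the point is semistable. ∎

### 4.2. The fibres

By Lemma 4, the sections $x_iu_j,s,t$ of $H$ have no common zero on $X$. Let $\psi$ be the morphism to projective space that they define. The loci of types (II) and (III) are two distinct fibres of $\psi$, which we call $\Phi_1$ and $\Phi_2$.

On $\Phi_1$, normalize $s=1$. Then $\Lambda=\mathbb Cv\oplus(\Lambda\cap W')$ and $\omega=v\wedge y'$. So $([x],[y'])$ gives an isomorphism
$$\Phi_1\cong\mathbb P^{m-1}\times\mathrm{Gr}(k-1,W'),\qquad D_1=-D_2=\mathcal O(1,0),\quad\eta=\mathcal O(1,1).\tag{6}$$
Here we used that $\eta+D_2$, the weight of $y'$, restricts to $\mathcal O(0,1)$.

On $\Phi_2$, normalize $t=1$. Then $v=0$, $\varphi=e_0^*$ and $\omega=y$. So $([u],[y])$ gives an isomorphism
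$$\Phi_2\cong\mathbb P^{m-1}\times\mathrm{Gr}(k,W'),\qquad D_2=-D_1=\mathcal O(1,0),\quad\eta=\mathcal O(0,1).\tag{7}$$

At a point of type (I), the value of $\psi$ determines $b$ up to the action of $G$. Every remaining fibre is therefore a Grassmannian
$$\{\Lambda:\ v(b)\in\Lambda\subset\ker\varphi(b)\}.\tag{8}$$
On it $D_1$ and $D_2$ are trivial, and $\eta$ is the Plücker class.

### 4.3. Smoothness

Consider the smooth variety of points $(b,\omega)\in\Omega$ with $\omega$ decomposable. It has dimension $2m+k^2+3$. In it, $\widehat X$ is the zero locus of the section
$$\zeta=\bigl(v\bmod\Lambda,\ \varphi|_\Lambda\bigr)$$
of the rank $2k$ bundle with fibre $(W/\Lambda)\oplus\Lambda^*$.

**Lemma 5.** *The section $\zeta$ is transverse to zero. Thus $X$ is smooth of pure dimension $2m+k^2-2k=k^2+6k-8$. The locus where $v=0$ or $\varphi=0$ has codimension at least two in $X$.*

*Proof.* The derivatives of $\zeta$ in the directions $x_1,\dots,x_r,s$ always project onto $W/\Lambda$. It therefore suffices to show that the image of the differential contains $0\oplus\Lambda^*$.

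In case (II) we have $\varphi=0$. Varying $u_1,\dots,u_r,t$ leaves $v$ fixed. In these directions the components of $d\varphi$ are $dt+c_0(x,du)$ and $s\,du_1,\dots,s\,du_r$, because $c_1,\dots,c_r$ are quadratic in $u$. Since $s\ne0$, the map $d\varphi$ is onto $W^*$, and hence onto $\Lambda^*$.

In case (III) we have $v=0$ and $\varphi\ne0$. Varying $\Lambda$ leaves the first component of $\zeta$ zero. On the second component it gives the map $\operatorname{Hom}(\Lambda,W/\Lambda)\to\Lambda^*$ of composition with $\varphi$, which is surjective.

In case (I), let the forms $c=(c_0,\dots,c_r)$ vary as well. For fixed $b$, the affine map $c\mapsto\varphi(b)\in W^*$ is surjective. So the universal section is transverse to zero. Generic smoothness gives transversality for general $c$.

For general $c$, the same surjectivity gives two dimension counts in case (I). The conditions $v=0$ and $\varphi|_\Lambda=0$ have codimension $2k+k$. The conditions $v\in\Lambda$ and $\varphi=0$ have codimension $k+2k$. Both loci are therefore empty or of codimension $k\ge2$ in $X$. Finally, $\Phi_1$ and $\Phi_2$ have dimension $m-1+k(k-1)$, so their codimension is $m-k+1=3k-3\ge3$. ∎

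### 4.4. The Picard group and the canonical class

**Lemma 6.** *$X$ is irreducible, and $\operatorname{Pic}X$ is generated by $D_1,D_2,\eta$.*

*Proof.* Let $\widehat Y\subset\mathbb C^{2m+2}$ be the hypersurface $\varphi(v)=0$. With the new coordinate $t'=t+c_0+\sum_{i\le r}x_iu_i$, its equation is
$$st'+Q(x,u)=0,\qquad Q=\sum_{i=1}^rx_ic_i.$$
The form $Q$ is irreducible for general $c$. Indeed, irreducibility is an open condition, and $\sum_{i\le r}x_i^2u_i^2$ is irreducible for $r\ge3$.

So $s$ is a prime element of the domain $\mathbb C[\widehat Y]$, and inverting it gives $\mathbb C[x,u,s^{\pm1}]$. By Nagata's criterion, $\mathbb C[\widehat Y]$ is factorial.

Let $\widehat Y^\circ\subset\widehat Y$ be the open set where $x,u,v,\varphi$ are all nonzero. Its class group is trivial. Let $\widehat X^\circ$ be the part of $\widehat X$ over $\widehat Y^\circ$. By Lemma 4, it is the complement of the zero section in the line bundle $\det\Lambda$ over the Grassmann bundle
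$$\mathrm{Gr}(k-1,\ker\varphi/\mathbb Cv)\to\widehat Y^\circ.$$
The class group of this Grassmann bundle is generated by $\det\Lambda$. Hence $\widehat X^\circ$ is irreducible and has trivial class group.

By Lemma 5, $\widehat X$ is smooth and $\widehat X\setminus\widehat X^\circ$ has codimension at least two. So $\widehat X$ is irreducible and $\operatorname{Pic}\widehat X=0$. For the principal $G$-bundle $\widehat X\to X$, the kernel of $\operatorname{Pic}X\to\operatorname{Pic}\widehat X$ consists of the bundles associated with characters of $G$. This proves the lemma. ∎

**Lemma 7.** *$-K_X=(k-1)L$. In particular, $X$ is Fano.*

*Proof.* It suffices to compute on the locus of type (I), whose complement has codimension at least two.

The quotient of $\{b: x\ne0,\ u\ne0\}$ by $\mathbb G_m^2$ is the total space $T$ of $\mathcal O(H)^{\oplus2}$ over $\mathbb P^{m-1}\times\mathbb P^{m-1}$. So $-K_T=(m+2)H$. On $T$, the vector $v$ is a section of
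$$\mathcal W=\mathcal O(H)\oplus\mathcal O(D_1)^{\oplus r},$$
and $\varphi$ is a section of $\mathcal W^\vee(2H)$.

Let $\mathcal S$ and $\mathcal Q$ be the tautological subbundle and quotient bundle on $\mathrm{Gr}(k,\mathcal W)$. The locus of type (I) is the transverse zero locus of a section of $\mathcal Q\oplus\mathcal S^\vee(2H)$.

Put $\sigma=c_1(\mathcal S^\vee)$ and $\delta=c_1(\mathcal W)=H+(2k-1)D_1$. The Plücker coordinates $y$ are sections of $\sigma+kD_1$, so $\eta=\sigma+kD_1$. Thus $\delta+2\sigma=D_2+2\eta$. The relative tangent bundle $\mathcal S^\vee\otimes\mathcal Q$ has first Chern class $k(\delta+2\sigma)$. Adjunction gives
$$\begin{aligned}-K_X&=(m+2)H+k(\delta+2\sigma)-(\delta+\sigma)-(\sigma+2kH)\\&=(m+2-2k)H+(k-1)(D_2+2\eta).\end{aligned}$$
Since $m+2-2k=2(k-1)$, this equals $(k-1)L$. ∎

### 4.5. The family

The general fibre (8) is $\mathrm{Gr}(k-1,2k-2)$, which is covered by lines. Let $f$ be the class of such a line. For $i=1,2$, let $z_i\subset\Phi_i$ be a line in $\mathbb P^{m-1}\times\{\mathrm{pt}\}$. By (6), (7) and (8), the intersection numbers are:

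| | $D_1$ | $D_2$ | $\eta$ | $L$ |
|---|---|---|---|---|
| $z_1$ | $1$ | $-1$ | $1$ | $1$ |
| $z_2$ | $-1$ | $1$ | $0$ | $1$ |
| $f$ | $0$ | $0$ | $1$ | $2$ |

Apply Lemma 1 with $\xi=\eta$, taking $D=D_i$ on $\Phi_i$ and $D=0$ on the other fibres. We obtain an unsplit covering family $V$ of class $f$. By Lemma 6 and the table,
$$[V]=[z_1]+[z_2].$$
The curves $z_1$ and $z_2$ lie in different fibres of $\psi$, so they are disjoint. Their classes are not proportional.

By the table, a numerically trivial combination of $D_1,D_2,\eta$ must be a multiple of $H$. But $H\not\equiv0$, because $\psi$ is not constant. So the Picard number is $3$. Finally, $-K_X=(k-1)L$ and $L\cdot z_1=1$, so the index and the pseudoindex both equal $k-1$. This completes the proof of Theorem B. ∎

## 5. Proof of Proposition C

We combine the dimension count of [NO, Proposition 4.1] with the observation of [W] that the free index bounds the length of every birational extremal ray from below.

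We use the following facts from [BCD, Proposition 1] and [NO, Lemmas 2.2 and 2.4]. There are a closed subset $B\subset X$ with $\dim B\le n-2$, which is a union of $V$-equivalence classes, and a divisor $D$ with $D\cdot V=0$, such that:

* **(a)** $D\cdot C>0$ for every irreducible curve $C\not\subset B$ whose class is not proportional to $[V]$.
* **(b)** If $S\subset B$ is an irreducible subvariety and $[V]$ is not in the cone generated by the curves of $S$, then the union of the classes meeting $S$ contains a subvariety of dimension at least $\dim S+f_V+1$. In particular, $\dim B\ge\dim S+f_V+1$.

Suppose that $\mathbb R_{\ge0}[V]$ is not extremal. Since $X$ is Fano, $[V]$ is a positive combination of generators of extremal rays, none of which contains $[V]$. As $D\cdot V=0$, one of these rays $R$ satisfies $D\cdot R\le0$.

By (a), the locus of $R$ lies in $B$. In particular, no rational curve in $R$ is free, so the length $\ell(R)$ is at least $\tau_X$.

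Let $F$ be an irreducible component of a nontrivial fibre of the contraction of $R$. The Ionescu–Wiśniewski inequality [Wi, Theorem 1.1] states that
$$\dim\operatorname{Locus}(R)+\dim F\ge n+\ell(R)-1.$$
Hence $\dim F\ge\tau_X+1$. Applying (b) to $F$ gives
$$n-2\ge\dim B\ge\tau_X+f_V+2.$$
This contradicts $f_V+\tau_X\ge n-3$. The last assertion of the proposition follows from $f_V\ge1$ and $\tau_X\ge1$. ∎

In Theorem B we have $\tau_X\ge k-1$, with $k$ arbitrary. So no lower bound on the free index that is independent of the dimension can force extremality.
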